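\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fw}{\mathfrak w}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
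\newtheorem{Lm}{Lemma}
\newtheorem{Cr}{Corollary}
\newtheorem{Ps}{Proposition}
\theoremstyle{definition}
\newtheorem{Df}{Definition}
\newtheorem{Ex}{Example}

\title{The Borel--Remmert Theorem and Remmert's Bound\\ beyond the K\"ahler Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact homogeneous K\"ahler manifold of dimension $n$ is the product of a flag manifold and a torus, and its automorphism group has dimension at most $n^2+2n$. Both statements fail for general compact complex homogeneous manifolds. We prove that the first holds whenever the manifold satisfies the $\partial\bar\partial$-lemma, and the second whenever it admits a strongly Gauduchon metric. We also determine, in terms of the isotropy algebra, all compact complex homogeneous manifolds which admit a strongly Gauduchon or a balanced metric. No invariant metric or volume form is assumed to exist.
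\end{abstract}

\section*{Introduction}

A compact connected complex manifold $X$ is {\em homogeneous} if its group $\Aut(X)$ of biholomorphisms acts transitively. Such a manifold fibers over a flag manifold with complex parallelizable fibers; this is its {\em Tits fibration} \cite{T}, \cite{BR}. If $X$ is K\"ahler, the theorem of Borel and Remmert \cite{BR} says that the fiber is a torus and the fibration is a product. It follows that
$$\dim \Aut(X)\le n^2+2n,\qquad n=\dim X,$$
which we call {\em Remmert's bound}. Remmert asked whether it holds without the K\"ahler hypothesis. Snow and Winkelmann \cite{SW} showed that it does not: $\dim\Aut(X)$ can grow exponentially with $n$. This leaves the problem of finding which homogeneous manifolds satisfy the usual weakenings of the K\"ahler condition, and how much of the K\"ahler picture survives for them.
\smallskip

Earlier work on this problem assumes that a transitive group preserves a metric or a volume form. Parallelizable manifolds are balanced by Abbena and Grassi \cite{AG}. Podest\`a \cite{Pd} studied balanced metrics and the failure of the $\partial\db$-lemma on homogeneous spaces of compact semisimple groups, and Lauret \cite{L} has recently treated all compact groups. The most general existence criterion for balanced metrics in the literature, as far as we know, is that of Fino, Grantcharov and Vezzoni \cite[Theorem 5.2]{FGV}. It concerns manifolds with an invariant volume form and rests on their classification by Guan \cite{Gu}. These hypotheses are restrictive. A homogeneous Hermitian metric exists only when the Tits fiber is a torus \cite{BGZ}, and even a balanced homogeneous manifold need not have an invariant volume form (Example 1).
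\smallskip

Here we solve the problem for arbitrary compact complex homogeneous manifolds. We show that $X$ admits a strongly Gauduchon metric exactly when it contains no effective divisor homologous to zero, and we describe the isotropy algebras for which this happens (Theorem 1). Remmert's bound holds for all these manifolds (Corollary 1). We then show that $X$ is balanced exactly when its isotropy algebra contains a strictly positive combination of the simple coroots of the base (Theorem 2). Finally, we prove that a homogeneous manifold satisfying the $\partial\db$-lemma is the product of a flag manifold and a torus (Theorem 3). Pluriclosed and locally conformally K\"ahler metrics reduce to the known case of compact groups (Proposition 1).
\smallskip

The proofs rest on four observations. Write the Tits fibration as $X\to K/K_0$, with $K$ compact semisimple and with fiber $L/\Gamma$. (1) The group $K\times L$ need not act on $X$, but the forms on $X$ which lift to invariant forms on $K\times L$ make up a finite-dimensional complex, and its isotropy group $K_0$ is compact. (2) Averaging a bivector over $K_0$ does not change its pairing with the exact $2$-forms of this complex. So a closed positive form can be produced from a computation at one point. (3) The elements of the isotropy algebra which act trivially on the base determine a dominant weight. If this weight is non-zero it obstructs strongly Gauduchon metrics, and if it is zero the transitive group splits locally. (4) The holomorphic volume forms of the fibers extend to a $\partial$-closed form on $X$. The $\partial\db$-lemma corrects it to a holomorphic form, which trivializes the fibration.

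\section{Preliminaries}

Throughout, $X$ is a compact connected complex manifold of dimension $n\ge2$.

\begin{Df}
A Hermitian form $\omega$ on $X$ is {\em balanced} if $d\omega^{n-1}=0$, and {\em strongly Gauduchon} if $\partial\omega^{n-1}$ is $\db$-exact. The manifold $X$ {\em satisfies the $\partial\db$-lemma} if every $d$-exact form of pure type is $\partial\db$-exact.
\end{Df}

Every positive definite $(n-1,n-1)$-form is the $(n-1)$-th power of a Hermitian form \cite{M}. Hence $X$ is balanced if and only if it has a closed positive definite $(n-1,n-1)$-form. It is strongly Gauduchon if and only if it has a real closed $(2n-2)$-form whose $(n-1,n-1)$-part is positive definite \cite{Pp}.
\smallskip

From now on $X=G/H$, where $G$ is a connected complex Lie group acting holomorphically and almost effectively. Thus $\h$ contains no non-zero ideal of $\g$. One may take $G=\Aut^0(X)$. Let $P$ be the normalizer of the identity component $H^0$. By \cite{T}, \cite{BR} (see also \cite[Chapter 3]{A}), $P$ is connected, $Y=G/P$ is a flag manifold, and $\p$ is the preimage of a parabolic subalgebra of $\g/{\rm rad}\,\g$. The Tits fibration $\pi:X\to Y$ has fiber
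$$F=L/\Gamma,\qquad L=P/H^0,\qquad \Gamma=H/H^0 .$$
Put $k=\dim F$, and let $\rho:\p\to\fl=\p/\h$ be the projection. Since $\Gamma$ is a cocompact lattice, $L$ is unimodular. The complex linear function $\tr\ad$ on $\fl$ therefore has zero real part, and so
\begin{equation}\label{unim}
\tr\ad x=0\qquad(x\in\fl).
\end{equation}

Let $\fa$ be the largest ideal of $\g$ contained in $\p$. It contains the radical. We split a Levi subalgebra of $\g$ into two ideals $\s$ and $\s_1$ so that
$$\fa=\s_1+{\rm rad}\,\g,\qquad \g=\s+\fa,\qquad \s\cap\fa=0 .$$
Then $\p=\q+\fa$, where $\q=\s\cap\p$ is a parabolic subalgebra of $\s$ containing no simple ideal of $\s$.

Choose a Cartan subalgebra $\ft$ of $\s$ and positive roots $\Delta^+$ such that $\q$ contains $\ft$ and all positive root spaces. Write $\q=\m+\fu$, with Levi factor $\m\supset\ft$ and nilradical $\fu$. Let $\z$ be the center of $\m$, let $\Delta_\fu\subset\Delta^+$ be the set of roots of $\fu$, and let $\fu^-$ be the opposite nilradical. We fix a Chevalley basis with coroots $H_\alpha=[e_\alpha,e_{-\alpha}]$ and denote their real span by $\ft_\R$.

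\begin{Df}
The {\em coroot cone} of $X=G/H$ is
$$\cC=\Big\{\sum_{\alpha\in\Delta^+}y_\alpha H_\alpha\ \Big|\ y_\alpha>0\Big\}\subset\ft_\R .$$
If $Y$ is a point, we put $\cC=\{0\}$.
\end{Df}

Equivalently, $\cC$ is the open cone of strictly positive combinations of the simple coroots. A non-zero dominant $\lambda\in\ft_\R^*$ is positive on $\cC$.

\begin{Lm}\label{cone}
Let $\zeta\in\cC$, and write $\zeta=\zeta_0+\zeta_1$ with $\zeta_0\in\z$ and $\zeta_1\in[\m,\m]$. Then $\zeta_0\in\cC$.
\end{Lm}

\begin{proof}
The vector $\zeta_0$ is the mean of $\zeta$ over the Weyl group of $\m$. This mean kills the coroots of $\m$, and the group permutes $\Delta_\fu$. Hence $\zeta_0=\sum_{\alpha\in\Delta_\fu}y'_\alpha H_\alpha$ with all $y'_\alpha>0$. The set $\Delta_\fu$ contains the highest root of each simple ideal of $\s$, so every simple coroot occurs with a positive coefficient.
\end{proof}

Let $S$ be the simply connected group of $\s$, and $Q$ its parabolic subgroup with Lie algebra $\q$. We write $\rho$ also for the homomorphism $Q\to L$. Let $K\subset S$ be the compact form associated with the conjugation $e_\alpha\mapsto-e_{-\alpha}$. The group $K_0=K\cap Q$ is compact and connected, its complexified Lie algebra is $\m$, and $Y=K/K_0$. The map
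$$\Phi:K\times L\to X,\qquad (x,l)\mapsto x\cdot l\Gamma,$$
is the quotient by the action $(x,l)\mapsto(xx_0,\rho(x_0)^{-1}l\gamma)$ of $K_0\times\Gamma$. We decompose the left Maurer--Cartan form of $K$ according to $\s=\fu^-+\m+\fu$:
$$\vartheta=\vartheta_-+\vartheta_0+\vartheta_+,\qquad
\vartheta_-=\sum_{\alpha\in\Delta_\fu}\varphi_\alpha e_{-\alpha},\qquad
\vartheta_+=-\sum_{\alpha\in\Delta_\fu}\bar\varphi_\alpha e_\alpha .$$
Put $b=\vartheta_0+\vartheta_+$, and define an $\fl$-valued form on $K\times L$ by
$$A=\rho(b)+dl\,l^{-1}.$$

The $\varphi_\alpha$ and the components $A^1,\dots,A^k$ of $A$ are at each point a basis of the $(1,0)$-covectors pulled back from $X$. Indeed, $\Phi$ extends to a holomorphic submersion $S\times L\to X$ whose fibers are the orbits of $Q\times\Gamma$. The same formulas define $n$ independent holomorphic $1$-forms on $S\times L$, and these vanish along the $Q$-orbits.

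Thus $(\vartheta_-,A)$ identifies the tangent spaces of $X$ with $V=\fu^-\oplus\fl$. The identification is $\Gamma$-invariant, and it is equivariant for the action $\Ad\oplus(\Ad\circ\rho)$ of $K_0$ on $V$.

\begin{Df}
A form on $X$ is {\em standard} if its pull-back by $\Phi$ is invariant under the left translations of $K$ and the right translations of $L$.
\end{Df}

Standard forms are preserved by $d$, and they correspond to the $K_0$-invariant alternating forms on the real vector space $V$. In particular there is a standard positive volume form $v$. Since $\fu^-$ has no zero weight, the real standard $1$-forms are exactly the forms
$$\beta_f=\im f(A),\qquad f\in\fl^*,\quad f([\rho(\m),\fl])=0 .$$
For such $f$ we put
$$\lambda_f=\re\,(f\circ\rho)|_{\ft_\R},\qquad
\omega_f=\sum_{\alpha\in\Delta_\fu}\lambda_f(H_\alpha)\,i\,\varphi_\alpha\wedge\bar\varphi_\alpha .$$
Note that $f\circ\rho$ vanishes on the root vectors in $\q$ and on the coroots of $\m$.

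\begin{Lm}\label{streq}
Let ${\rm pr}:\s\to\q$ be the projection along $\fu^-$. Then
\begin{equation}\label{dA}
dA=-\sum_{\alpha,\gamma\in\Delta_\fu}\rho\big({\rm pr}[e_\gamma,e_{-\alpha}]\big)\,\varphi_\alpha\wedge\bar\varphi_\gamma+\tfrac12[A,A]-[\rho(b),A],
\end{equation}
and for $f$ as above
\begin{equation}\label{dbeta}
d\beta_f=\omega_f+\tfrac12\im f([A,A])-\im f([\rho(\vartheta_+),A]).
\end{equation}
\end{Lm}

\begin{proof}
We project $d\vartheta=-\frac12[\vartheta,\vartheta]$ to $\q$. Since $[\fu^-,\fu^-+\m]\subset\fu^-$, this gives
$$db=-\tfrac12[b,b]-{\rm pr}[\vartheta_-,\vartheta_+].$$
The form $\mu=dl\,l^{-1}=A-\rho(b)$ satisfies $d\mu=\frac12[\mu,\mu]$. Adding the two equations we get \eqref{dA}. Now apply $f$. In the first sum only the terms with $\alpha=\gamma$ survive, and $f([\rho(\vartheta_0),A])=0$. Taking imaginary parts gives \eqref{dbeta}.
\end{proof}

\section{A structure theorem for strongly Gauduchon homogeneous manifolds}

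We begin with the construction of metrics. For compact groups, the vector $\zeta$ below is essentially the Koszul vector of the metric used in \cite{Pd} and \cite{L}.

\begin{Lm}\label{exist}
If $\cC$ meets $\h+[\p,\p]$, then $X$ admits a strongly Gauduchon metric. If $\cC$ meets $\h$, then $X$ admits a balanced metric.
\end{Lm}

\begin{proof}
Let $\zeta=\sum_{\alpha\in\Delta^+}y_\alpha H_\alpha\in\cC$ satisfy $\rho(\zeta)\in[\fl,\fl]$. Choose $B\in\wedge^2\fl$ whose image under the bracket $\wedge^2\fl\to\fl$ is $-i\rho(\zeta)$. If $\zeta\in\h$, take $B=0$. Let $Z_\alpha,W_j$ be the basis of $V$ dual to $\varphi_\alpha,A^j$, and consider the real bivector
$$\Pi=-i\sum_{\alpha\in\Delta_\fu}y_\alpha Z_\alpha\wedge\bar Z_\alpha-i\sum_jW_j\wedge\bar W_j+B+\bar B .$$
Its $(1,1)$-part is positive definite. The last term of \eqref{dbeta} is a combination of the $\bar\varphi_\alpha\wedge A^j$ and their conjugates, so it pairs to zero with $\Pi$. Since $\lambda_f$ vanishes on the coroots of $\m$, every real standard $1$-form $\beta_f$ satisfies
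$$\langle\Pi,d\beta_f\rangle=\lambda_f(\zeta)+\im f(-i\rho(\zeta))=0 .$$

Let $\Pi'$ be the average of $\Pi$ over $K_0$. Its $(1,1)$-part is still positive definite, and it has type $(1,1)$ if $B=0$. As $d\beta_f$ is $K_0$-invariant, we still have $\langle\Pi',d\beta_f\rangle=0$. Define a real standard $(2n-2)$-form $\Omega$ by requiring $\Omega\wedge\eta=\langle\Pi',\eta\rangle v$ for all $2$-forms $\eta$. Its $(n-1,n-1)$-part is positive definite, and it has pure type if $B=0$.

It remains to prove $d\Omega=0$. The form $d(\Omega\wedge\beta_f)$ is a constant multiple of $v$ and is exact on the compact manifold $X$. Hence it vanishes, and
$$d\Omega\wedge\beta_f=-\Omega\wedge d\beta_f=0 .$$
Write $d\Omega=\iota_\xi v$ with a $K_0$-fixed vector $\xi\in V$. We have shown that every $K_0$-invariant real covector vanishes on $\xi$. Since $K_0$ is compact, $\xi=0$.
\end{proof}

The obstructions are of the kind introduced in \cite{M} and \cite{Pp}. They are supplied by the next lemma.

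\begin{Lm}\label{sep}
Let $\fw\subset\p$ be a complex subspace which contains $\h+[\q,\p]$ and does not meet $\cC$. Then there is $f\in\fl^*$, vanishing on $\rho(\fw)$, such that $\omega_f$ is semipositive and non-zero, and $(d\beta_f)^{1,1}=\omega_f$. If $\fw\supset[\p,\p]$, then $d\beta_f=\omega_f$.
\end{Lm}

\begin{proof}
The open convex cone $\cC$ is disjoint from the subspace $\ft_\R\cap\fw$. So there is $\lambda\in\ft_\R^*$ which vanishes on this subspace and is positive on $\cC$. It is dominant and non-zero. Extend $\lambda$ to a real linear function on $\p/\fw$, and write the extension as the real part of a complex linear function $f$. Then $\lambda_f=\lambda$. As $\lambda$ vanishes on the coroots of $\m$, it is positive on some $H_\alpha$ with $\alpha\in\Delta_\fu$. Hence $\omega_f\ge0$ and $\omega_f\ne0$.

Since $f([\rho(\q),\fl])=0$, the last term of \eqref{dbeta} vanishes. The middle term has type $(2,0)+(0,2)$, and it vanishes if $f([\fl,\fl])=0$.
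\end{proof}

Next, consider the character
$$\chi(x)=\tr\big(\ad x\,|\,\fa/(\fa\cap\h)\big)\qquad(x\in\p).$$
It vanishes on $[\p,\p]$. It also vanishes on $\h$, because $[\h,\fa]\subset\fa\cap\h$.

\begin{Lm}\label{split}
Suppose that $\chi$ vanishes at some point of $\cC$. Then
$$\fa\cap\h=0,\qquad[\h,\fa]=0,\qquad[\s,\fa]=0,\qquad\fu\subset\h .$$
\end{Lm}

\begin{proof}
The subspace $\fa\cap\h$ of the $\s$-module $\fa$ is stable under $\q$. Hence its top exterior power is a highest weight line in an exterior power of $\fa$, with a dominant weight $\lambda$. Since $\s$ acts on $\fa$ with zero trace, $\chi=-\lambda$ on $\ft$. The hypothesis gives $\lambda=0$. So the line is fixed by $S$, and $\fa\cap\h$ is stable under $\s$. It is then an ideal of $\g=\s+\p$ contained in $\h$, and it must be zero. Consequently $[\h,\fa]=0$.

Let $\h'$ be the image of $\h$ in $\p/\fa=\q$. The ideal $\rho(\fa)$ of $\fl$ is isomorphic to $\fa$, and the quotient is $\q/\h'$. Choose $x\in\z$ with $\alpha(x)>0$ for all $\alpha\in\Delta_\fu$. By \eqref{unim},
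$$0=\tr(\ad x\,|\,\fa)+\tr(\ad x\,|\,\q/\h')=\tr(\ad x\,|\,\q/\h').$$
Now $\ad x$ is zero on $\m$ and has positive eigenvalues on $\fu$. Therefore $\fu\subset\h'$.

Thus for each $e\in\fu$ there is $w\in\fa$ with $e+w\in\h$. Since $[\h,\fa]=0$, the derivation $\ad e|_\fa=-\ad w|_\fa$ is inner. The elements of $\s$ which act on $\fa$ by inner derivations form an ideal. This ideal contains $\fu$, which meets every simple ideal of $\s$, so it is all of $\s$.

Let $y\in\s$ act on $\fa$ as $\ad w$ with $w\in\fa$. Then $[w,\s_1]=[y,\s_1]=0$. So the image of $w$ in $\fa/{\rm rad}\,\g\cong\s_1$ is central, and $w\in{\rm rad}\,\g$. It follows that $\ad(\s)|_\fa$ is solvable, and hence zero.

Finally, let $\alpha\in\Delta_\fu$ and $e_\alpha+w\in\h$ with $w\in\fa$. Then $\alpha(x)e_\alpha=[x,e_\alpha+w]$ lies in $\h$.
\end{proof}

\begin{Th}\label{sg}
For a compact complex homogeneous manifold $X=G/H$ the following are equivalent.
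\begin{itemize}
\item[\rm(a)] $X$ admits a strongly Gauduchon metric.
\item[\rm(b)] No non-zero effective divisor on $X$ has zero class in $H^2(X,\R)$.
\item[\rm(c)] The cone $\cC$ meets $\h+[\p,\p]$.
\item[\rm(d)] $\g=\s\oplus\fa$ is a direct sum of ideals, and
$$\h=\fu\oplus\m_0\oplus\{z+\psi(z)\mid z\in\z_0\},$$
where $\m_0$ is an ideal of $[\m,\m]$, $\z_0$ is a complex subspace of $\z$, and $\psi$ is a linear map from $\z_0$ to the center of $\fa$ such that $\psi^{-1}([\fa,\fa])$ meets $\cC$.
\end{itemize}
\end{Th}

\begin{proof}
(a) $\Rightarrow$ (b). A closed form with positive definite $(n-1,n-1)$-part has positive integral over every non-zero effective divisor.
\smallskip

(b) $\Rightarrow$ (c). Suppose that (c) fails, and apply Lemma \ref{sep} to $\fw=\h+[\p,\p]$. The exact form $\omega_f$ is the pull-back of a closed, semipositive, non-zero $(1,1)$-form on $Y$. Its class is a non-zero nef class in the kernel of
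$$\pi^*:H^2(Y,\R)\to H^2(X,\R).$$
The nef cone of $Y$ is generated by the classes of the Schubert divisors $D_j$, which form a basis of $H^2(Y,\Q)$. The kernel of $\pi^*$ is defined over $\Q$. Its intersection with the nef cone is therefore a non-zero rational polyhedral cone, and it contains a class $\sum c_j[D_j]$ with integers $c_j\ge0$, not all zero. The divisor $\sum c_j\pi^{-1}(D_j)$ contradicts (b).
\smallskip

(c) $\Rightarrow$ (a) is contained in Lemma \ref{exist}.
\smallskip

(c) $\Rightarrow$ (d). Let $\zeta\in\cC\cap(\h+[\p,\p])$. Then $\chi(\zeta)=0$, and Lemma \ref{split} applies. So $\g=\s\oplus\fa$, and $\h/\fu$ is an ideal of $[\m,\m]\oplus\z\oplus\fa$. As $[\m,\m]$ is semisimple, this ideal is the sum of an ideal $\m_0$ of $[\m,\m]$ and an ideal of $\z\oplus\fa$. The latter meets $\fa$ trivially and commutes with $\fa$. Hence it is the graph of a linear map $\psi$ from a subspace $\z_0\subset\z$ to the center of $\fa$.

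We have $[\p,\p]=\fu+[\m,\m]+[\fa,\fa]$, and therefore
$$\z\cap(\h+[\p,\p])=\psi^{-1}([\fa,\fa]).$$
The vector $\zeta_0\in\cC$ of Lemma \ref{cone} lies in the left-hand side.
\smallskip

(d) $\Rightarrow$ (c). If $\psi(\zeta)\in[\fa,\fa]$, then $\zeta=(\zeta+\psi(\zeta))-\psi(\zeta)$ lies in $\h+[\p,\p]$.
\end{proof}

\begin{Cr}\label{remmert}
Let $X$ be a compact complex homogeneous manifold of dimension $n$ with a strongly Gauduchon metric. If its Tits fiber has dimension $k$, then
$$\dim\Aut(X)\le(n-k)^2+2(n-k)+k\le n^2+2n .$$
\end{Cr}

\begin{proof}
Take $G=\Aut^0(X)$. By Theorem \ref{sg} and Lemma \ref{split}, $\fa$ embeds in $\fl$, so $\dim\fa\le k$. The group $K$ acts almost effectively on $Y$, so $K_0$ acts unitarily and with finite kernel on the tangent space of $Y$. Hence
$$\dim\s=\dim_\R K\le2(n-k)+(n-k)^2 .\qedhere$$
\end{proof}

\section{A criterion for balanced metrics}

\begin{Th}\label{bal}
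A compact complex homogeneous manifold $X=G/H$ admits a balanced metric if and only if $\h$ meets $\cC$. Equivalently, condition {\rm(d)} of Theorem \ref{sg} holds and $\ker\psi$ meets $\cC$.
\end{Th}

\begin{proof}
If (d) holds and $\ker\psi$ meets $\cC$, then $\h$ meets $\cC$. If $\h$ meets $\cC$, then $X$ is balanced by Lemma \ref{exist}.

Now let $\omega$ be a balanced metric. It is strongly Gauduchon, so (d) holds. Since $[\s,\fa]=0$, we have $[\q,\p]=\fu+[\m,\m]$. Put
$$\fw=\h+[\q,\p]=\h+[\m,\m].$$
If $\fw$ did not meet $\cC$, Lemma \ref{sep} would give
$$0=\int_Xd\beta_f\wedge\omega^{n-1}=\int_X\omega_f\wedge\omega^{n-1}>0 .$$
So there is $\zeta\in\cC\cap\fw$. By Lemma \ref{cone}, $\zeta_0$ lies in $\cC$ and in $\z\cap\fw=\ker\psi$.
\end{proof}

\begin{Cr}
If the center of $\fa$ meets $[\fa,\fa]$ trivially, for instance if $G$ is reductive, then $X$ is balanced if and only if it contains no non-zero effective divisor with zero class in $H^2(X,\R)$.
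\end{Cr}

\begin{proof}
In this case $\psi^{-1}([\fa,\fa])=\ker\psi$, and we compare Theorems \ref{sg} and \ref{bal}.
\end{proof}

\section{Homogeneous manifolds satisfying the $\partial\db$-lemma}

Let $\cV=\ker d\pi$ be the vertical holomorphic tangent bundle.

\begin{Lm}\label{vol}
If $X$ satisfies the $\partial\db$-lemma and $k\ge1$, then $X$ has a holomorphic $k$-form whose restriction to $\cV$ vanishes nowhere.
\end{Lm}

\begin{proof}
By \eqref{unim}, the form $\nu=A^1\wedge\dots\wedge A^k$ is $K_0$-invariant, and hence standard. Its restriction to each fiber is a holomorphic volume form.

We compute $d\nu$ from \eqref{dA}. The term $[A,A]$ contributes products of $k+1$ components of $A$, which vanish. The term $[\rho(b),A]$ contributes $-\tr\ad\rho(b)\wedge\nu$, which vanishes by \eqref{unim}. So $d\nu$ has type $(k,1)$, and $d\nu=\db\nu$.

By the $\partial\db$-lemma, $d\nu=\db\partial\gamma$ for a form $\gamma$ of type $(k-1,0)$. Then $\sigma=\nu-\partial\gamma$ is holomorphic. On a fiber $F'$ we have $\partial\gamma\wedge\bar\nu=d(\gamma\wedge\bar\nu)$, and so
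$$\int_{F'}\sigma\wedge\bar\nu=\int_{F'}\nu\wedge\bar\nu .$$
Since $F'$ is compact and connected, $\sigma|_{F'}$ is a constant multiple of $\nu|_{F'}$. The constant is therefore $1$.
\end{proof}

The following argument with rational curves is a standard one.

\begin{Lm}\label{prod}
If $\cV$ has a holomorphic complement $\cD$ in $TX$, then $X$ is biholomorphic to $Y\times F$.
\end{Lm}

\begin{proof}
We may assume that $Y$ is not a point. Let $x\in X$. Since $Y$ is rational and homogeneous, there is a holomorphic map $c:\PP^1\to Y$ through $\pi(x)$ with $c^*TY$ ample \cite[IV.3]{Ko}. On the fiber product $c^*X\to\PP^1$, the distribution $\cD$ induces a holomorphic line field transverse to the compact fibers. As $\PP^1$ is simply connected, its leaves give a holomorphic trivialization $c^*X\cong\PP^1\times F$. The leaf through $x$ is a lift $\tilde c:\PP^1\to X$ for which $\tilde c^{\,*}\cV$ is trivial and $\tilde c^{\,*}\cD\cong c^*TY$ is ample.

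The Frobenius tensor $\wedge^2\cD\to TX/\cD\cong\cV$ is holomorphic. Along $\tilde c$ it maps an ample (or zero) bundle to a trivial one, so it vanishes at $x$. Hence $\cD$ is integrable. Since $\pi$ is proper and $Y$ is simply connected, the leaves of $\cD$ trivialize $\pi$ holomorphically.
\end{proof}

\begin{Th}\label{ddbar}
A compact complex homogeneous manifold satisfies the $\partial\db$-lemma if and only if it is the product of a flag manifold and a complex torus.
\end{Th}

\begin{proof}
Such a product is K\"ahler, so it satisfies the $\partial\db$-lemma. Conversely, let $X$ satisfy the $\partial\db$-lemma. If $k=0$ there is nothing to prove. Otherwise take the holomorphic form $\sigma$ of Lemma \ref{vol}. The holomorphic bundle map
$$TX\to\wedge^{k-1}\cV^*,\qquad\xi\mapsto(\iota_\xi\sigma)|_\cV,$$
is an isomorphism on $\cV$. Its kernel is thus a holomorphic complement to $\cV$, and $X\cong Y\times F$ by Lemma \ref{prod}.

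The differential of a holomorphic $1$-form on $X$ is exact of type $(2,0)$. It is therefore $\partial\db$-exact, and so zero. Applying this to the components of $dl\,l^{-1}$, pulled back from $F$, we see that $\fl$ is abelian. Hence $F$ is a torus.
\end{proof}

\section{Other special metrics and examples}

A Hermitian form $\omega$ is {\em pluriclosed} if $\partial\db\omega=0$. It is {\em locally conformally K\"ahler} if $d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$. For these two classes non-compact groups produce no new manifolds.

\begin{Ps}
Let $X$ be a compact complex homogeneous manifold with a pluriclosed or a locally conformally K\"ahler metric. Then $F$ is a torus, Remmert's bound holds, and $X$ has a metric of the same class which is invariant under a compact transitive group.
\end{Ps}

\begin{proof}
We may assume $k\ge2$ in proving that $F$ is a torus. Suppose first that $F$ has a pluriclosed metric. Replace its coefficients in the right-invariant coframe by their means over $F$. This symmetrization commutes with $d$ and preserves types \cite{Be}. We obtain a pluriclosed metric of the form $i\sum A^j\wedge\bar A^j$, for a suitable basis of $\fl$. Then $\sum dA^j\wedge d\bar A^j=0$ on $F$. So every $dA^j$ vanishes on $F$, and $\fl$ is abelian.

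Suppose next that $F$ has a locally conformally K\"ahler metric. Gentili and Otiman \cite[Theorem 1.1]{GO} proved that a compact manifold of dimension at least $2$ with such a metric and non-exact $\theta$ admits no balanced metric. Since $F$ is balanced \cite{AG}, it is K\"ahler. It is then a torus by the first case.

As $\fl$ is abelian, $\chi=0$. Lemma \ref{split} gives $\fa\cap\h=0$, and the proof of Corollary \ref{remmert} applies. The torus $F$ acts holomorphically on $X$ from the right, and $K\times F$ is transitive. A pluriclosed metric can be averaged over this group. In the other case, the average of $\theta$ is cohomologous to $\theta$. After a conformal change we may thus assume that $\theta$ is invariant, and we then average $\omega$.
\end{proof}

The invariant pluriclosed metrics which arise here are classified in \cite{L}. The invariant locally conformally K\"ahler metrics with $\theta\ne0$ are of Vaisman type, by Hasegawa and Kamishima \cite{HK} and by Gauduchon, Moroianu and Ornea \cite{GMO}.

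\begin{Ex}
We construct balanced homogeneous manifolds without an invariant volume form. Let $r\ge2$, let $G=SL(r+1,\C)$, and let $Q$ be the stabilizer of a point of $\PP^r$. The quotient of $Q$ by its radical is $PGL(r,\C)$, which has a cocompact lattice $\Gamma$ \cite{Bo}. Let $H\subset Q$ be the preimage of $\Gamma$. Then $X=G/H$ has dimension $n=r^2+r-1$, and $\h=\fu+\z$. By Lemma \ref{cone} and Theorem \ref{bal}, $X$ is balanced.

The bundle $\cV$ is the pull-back of the bundle of trace-free endomorphisms of $T\PP^r$, which has no non-zero holomorphic section. By Blanchard's lemma \cite[2.4]{A}, $\Aut^0(X)$ therefore maps to $PGL(r+1,\C)$ with discrete kernel. Suppose that a connected real Lie subgroup of $\Aut^0(X)$ preserves a volume form. Its image preserves a smooth positive measure on $\PP^r$, so it is relatively compact by Furstenberg's lemma \cite[3.2]{Z}. The subgroup then has real dimension at most $r^2+2r<2n$, and it cannot be transitive. For $r=2$ we get a fivefold.
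\end{Ex}

\begin{Ex}
The conditions of Theorems \ref{sg} and \ref{bal} are different. Let $E=\C/\Z[i]$. It acts freely on the Hopf surface $X_1=(\C^2\setminus\{0\})/\langle e^{2\pi}\rangle$ by $w\cdot z=e^{2\pi iw}z$. It also acts on the Iwasawa manifold $X_2$, through the center of the complex Heisenberg group $N$. The quotient $X$ of $X_1\times X_2$ by the antidiagonal action of $E$ is a fourfold, homogeneous under $SL(2,\C)\times N$.

Here $Y=\PP^1$, $\fa$ is the Lie algebra of $N$, and $\z_0=\z=\ft$. The map $\psi$ is an isomorphism of $\ft$ onto the center $[\fa,\fa]$. Hence $X$ is strongly Gauduchon but not balanced.
\end{Ex}

\begin{Ex}
Snow and Winkelmann \cite{SW} constructed homogeneous manifolds of dimension $3r+1$ whose automorphism groups have dimension $3r+3^r$. For $r\ge6$ these violate Remmert's bound. By Corollary \ref{remmert}, Theorem \ref{sg} and Proposition 1, these manifolds, like every other counterexample to the bound, contain an effective divisor which is homologous to zero over $\R$. They admit no strongly Gauduchon, pluriclosed or locally conformally K\"ahler metric.
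\end{Ex}

\end{document}
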